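\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\ext}{le}
\DeclareMathOperator{\LE}{\mathbf{LE}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[]{The smallest missing linear extension number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(n)$ be the smallest positive integer that is not the number of linear extensions of an $n$-element poset. Kravitz and Sah proved that $M(n)\geq\exp(cn/\log n)$, and recent work on Zaremba's conjecture gives $M(n)\geq\exp(cn)$. We prove that $M(n)=(\rho+o(1))^n\,n!$ for a constant $\rho$ with $0.636<\rho<0.676$. We also show that the number of distinct linear extension numbers of $n$-element posets is $n!\exp(-\Theta(n))$. The proof combines a construction of wide posets with a result on continued fractions, which we obtain by the circle method.
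\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

\subsection{Background and main question}

A \textit{linear extension} of a finite poset $P$ is a listing of its elements in which $x$ precedes $y$ whenever $x<_Py$. Write $\ext(P)$ for the number of linear extensions, and let
\[\LE(n)=\{\ext(P):|P|=n\}\subseteq[1,n!].\]
These sets increase with $n$, because a new least element does not change $\ext(P)$. We are interested in the smallest positive integer $M(n)$ that is missing from $\LE(n)$.

Tenner \cite{Ten} showed that $M(n)$ grows at least quadratically. Kravitz and Sah \cite[Theorem~1.1]{KS} related width-$2$ posets to the Euclidean algorithm and proved that
\begin{equation}\label{eq:KS}
M(n)>\exp(cn/\log n)
\end{equation}
for some $c>0$ and all large $n$. They conjectured that $M(n)=\exp(\Omega(n))$, and they asked for upper bounds on $M(n)$ and for estimates of $|\LE(n)|$. Chan and Pak \cite{CP} deduced a density-one form of the conjecture from the work of Bourgain and Kontorovich \cite{BK}, and they noted that the full conjecture follows from Zaremba's conjecture for prime denominators. That case was recently proved by Shkredov \cite{Shk}, and Zhang \cite{Zha} extended the result to all denominators. The resulting bound $M(n)\geq\exp(cn)$ is the best that we know of. It is also the limit of width-$2$ constructions, which never have more than $2^n$ linear extensions.

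For the analogous problem on spanning trees, Jain \cite{Jain} has shown that $n$-vertex graphs attain $\exp(\Omega(n\log n))$ distinct values. This suggests asking how close $|\LE(n)|$, and even $M(n)$, can come to the trivial bound $n!$.

\subsection{Main results}

Our main result determines $M(n)$ up to a factor of $\exp(o(n))$.

\begin{theorem}[The smallest missing number]\label{thm:main}
There is a constant $\rho$ with
\[0.6366\ldots=\frac2\pi\leq\rho\leq\left(\frac5{24}\right)^{1/4}<0.676\]
such that $M(n)=(\rho+o(1))^n\,n!$. In particular, for large $n$, every positive integer up to $0.636^n\,n!$ is the number of linear extensions of an $n$-element poset.
\end{theorem}

Consequently, the smallest poset with exactly $m$ linear extensions has $(1+o(1))\log m/\log\log m$ elements. We characterize $\rho$ by an extremal problem in \eqref{eq:rho}, but we do not determine its exact value.

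The proof does not use Zaremba's conjecture. We build posets with $Dv_1+Cv_2$ linear extensions, where $(v_1,v_2)$ ranges over a dense sumset and the pair $(D,C)$ costs $s(D,C)$ elements. Here $s(D,C)$ is the sum of the quotients in the Euclidean algorithm on $(D,C)$. The following theorem then lets us hit any prescribed integer.

\begin{theorem}\label{thm:number-theoretic}
Let $\gamma$ be sufficiently large, and let $m,N$ be positive integers such that $\log m\leq(\log\gamma)^{3/2}$ and $X=\lfloor m/(8N)\rfloor$ satisfies $\gamma^{10^4}\leq X\leq N^{1/10}$. Let $\mathcal A,\mathcal B\subseteq\Z^2$ each have at least $N^2/\gamma$ elements, with
\[\mathcal A+\mathcal B\subseteq[N,2N]\times[1,2N].\]
Suppose that $a+b$ has coprime coordinates for at least $|\mathcal A||\mathcal B|/\gamma$ pairs $(a,b)\in\mathcal A\times\mathcal B$. Then $m=Dv_1+Cv_2$ for some $(v_1,v_2)\in\mathcal A+\mathcal B$ and some coprime integers $0<C<D$ with $s(D,C)\leq\log X(\log\log X)^2$.
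\end{theorem}

In the other direction, divisibility by powers of $2$ makes all of $\LE(n)$ exponentially sparse.

\begin{theorem}[The number of values]\label{thm:large}
For all $n$, we have $|\LE(n)|\leq(\lfloor n/2\rfloor+1)\,2^{-\lfloor n/2\rfloor}\,n!$.
\end{theorem}

Theorems~\ref{thm:main} and \ref{thm:large} together give $|\LE(n)|=n!\exp(-\Theta(n))$.

\subsection{Structure of the paper}

Section~\ref{sec:constructions} collects the poset operations that we need. In Section~\ref{sec:primitive}, we introduce primitive posets, define $\rho$, and prove that $M(n)\leq(\rho+o(1))^nn!$. In Section~\ref{sec:family}, we deduce the matching lower bound from Theorem~\ref{thm:number-theoretic}, whose proof occupies Section~\ref{sec:circle}. Section~\ref{sec:zigzag} shows that $\rho\geq2/\pi$. Section~\ref{sec:large} contains the upper bound on $\rho$ and the proof of Theorem~\ref{thm:large}. We end with open questions in Section~\ref{sec:conclusion}.

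\subsection{Conventions and notation}

We write $P+Q$ for the disjoint sum of two posets, $P\oplus Q$ for the direct sum with $P$ below $Q$, and $P^{\op}$ for the dual. An \textit{ideal} is a downward closed subset. If $P$ is an induced subposet of $P'$, then
\begin{equation}\label{eq:induced}
\ext(P)\leq\ext(P')\leq|P'|^{|P'|-|P|}\ext(P).
\end{equation}

An integer vector or polynomial is \textit{primitive} if its coordinates or coefficients have no common prime factor. A \textit{multilinear form} is an integer polynomial in several pairs of variables that is linear and homogeneous in each pair. We write $\Omega(U)$ for the number of prime factors of $U$ with multiplicity, and $\mu$, $\phi$, $\tau$ for the M\"obius, totient and divisor functions. Finally, $\ee(\theta)=\exp(2\pi i\theta)$, and $\|\theta\|$ is the distance from $\theta$ to $\Z$.

\section{Some general poset constructions}\label{sec:constructions}

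\subsection{Deleting relations from a direct sum}

Let $G$ be a bipartite graph between maximal elements of $P$ and minimal elements of $Q$. Let $P\oplus_GQ$ be obtained from $P\oplus Q$ by deleting the relation $a<b$ for each edge $ab$. The case of one edge is the basic operation of \cite{KS}; see \cite{CP} for related operations.

Given a linear extension, let $S$ consist of the elements of $P$ that follow some element of $Q$, and let $T$ consist of the elements of $Q$ that precede some element of $P$. The extension lists $P\setminus S$, then $S\cup T$, then $Q\setminus T$. Hence
\begin{equation}\label{eq:graph}
\ext(P\oplus_GQ)=\ext(P)\ext(Q)+\sum_{S,T\neq\emptyset}c_G(S,T)\ext(P\setminus S)\ext(Q\setminus T).
\end{equation}
Here $c_G(S,T)$ counts the orderings of $S\cup T$ that begin in $T$, end in $S$, and place $b\in T$ before $a\in S$ only when $ab$ is an edge. It vanishes unless $S\cup T$ lies in one component of $G$, so the contributions of vertex-disjoint graphs add. Also, $c_G(\{a\},T)$ is $|T|!$ if $T$ lies in the neighborhood of $a$, and it is $0$ otherwise.

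\subsection{Forks}

A \textit{fork} is a poset $Z$ with exactly two maximal elements $x_1,x_2$. Its \textit{vector} is $(\alpha,\beta)=(\ext(Z\setminus x_1),\ext(Z\setminus x_2))$, its \textit{port} is $x_2$, and its \textit{type} is
\[(D,C)=(\ext(Z),\ext(Z\setminus x_2))=(\alpha+\beta,\beta).\]
Adding an element above everything except $x_2$ gives a fork with vector $(\alpha+\beta,\beta)$. Symmetrically, we can obtain $(\alpha,\alpha+\beta)$, and adding a least element preserves the vector. A \textit{word of length $h$} is a product of $h$ factors from
\[\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\1&1\end{pmatrix}.\]
Thus we can apply any such word to the vector of a fork by adding $h$ elements.

A fork obtained in this way from the two-element antichain is \textit{standard}. Its vector and type are primitive. Reversing the subtractive Euclidean algorithm shows that each coprime pair $0<C<D$ is the type of a standard fork with $s(D,C)$ elements, and hence of one of any larger size. This is the construction of Kravitz and Sah \cite[Proposition~4.1]{KS}.

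\subsection{Frames and towers}

A \textit{frame} is a poset $K$ with a distinguished maximal element $\ast$, and its \textit{size} is $|K|-1$. For a nonempty poset $P$, let $K[P]$ be obtained by replacing $\ast$ with a copy of $P$, each element of which inherits the relations of $\ast$. Maximal elements of $P$ remain maximal in $K[P]$. Every ordering of $P$ extends in the same number of ways, so
\[\ext(K[P])=f_K(|P|)\ext(P),\]
where $f_K(\sigma)$ is the value obtained for a chain with $\sigma$ elements. The function $f_K$ is nondecreasing.

A standard fork $Z$ of type $(D,C)$ gives the \textit{leaf frame} $K=Z\oplus_G(\{y\}+\{\ast\})$, where the only edge of $G$ joins the port to $y$. We call the maximal element $y$ its \textit{leaf}. By \eqref{eq:graph},
\begin{equation}\label{eq:leaf}
f_K(\sigma)=D(\sigma+1)+C,\qquad f_{K\setminus y}(\sigma)=D.
\end{equation}

A \textit{tower} with \textit{core} $P_0$ is a poset $P=K_r[\cdots K_2[K_1[P_0]]\cdots]$. The \textit{position} $s_i$ of $K_i$ is the size of the poset substituted into it. Let $S$ consist of leaves together with a proper subset of the core. Then
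\begin{equation}\label{eq:tower}
\ext(P\setminus S)=\ext(P_0\setminus S)\prod_{i=1}^r
\begin{cases}
D_i&\text{if $K_i$ has a leaf in $S$ and type $(D_i,C_i)$,}\\
f_{K_i}(s_i-k_i)&\text{otherwise.}
\end{cases}
\end{equation}
Here the \textit{shift} $k_i$ is the number of elements of $S$ in the poset substituted into $K_i$.

\section{Primitive posets}\label{sec:primitive}

Call a poset $L$ \textit{primitive} if it has a maximal element $x$ with $\gcd(\ext(L),\ext(L\setminus x))=1$. Define
\begin{equation}\label{eq:rho}
\rho=\limsup_{\ell\to\infty}\ \max\left\{\left(\frac{\ext(L)}{\ell!}\right)^{1/\ell}:L\text{ primitive},\ |L|=\ell\right\}.
\end{equation}

\begin{proposition}\label{prop:upper}
We have $M(n)\leq(\rho+o(1))^nn!$.
\end{proposition}

\begin{proof}
For large $n$, choose a prime $p$ with $(M(n)-1)/2\leq p<M(n)$ and an $n$-element poset with $p$ linear extensions. As long as it has a greatest element, move that element to the bottom. Since the poset is not a chain, we reach a poset $L$ with at least two maximal elements. For each maximal element $x$ we have $0<\ext(L\setminus x)<\ext(L)=p$, so $L$ is primitive.
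\end{proof}

\subsection{Random words}

We will often need forks whose types satisfy many coprimality conditions. As in the affine sieve \cite{BGS}, we obtain them from expansion and Brun's sieve. A \textit{random word} has independent, uniformly chosen factors. We write $\PP^1(\Z/q\Z)$ for the projective line modulo $q$, which has $q\prod_{p\mid q}(1+1/p)$ points.

\begin{lemma}\label{lem:mixing}
There is an absolute constant $\lambda<1$ such that a random word $\Gamma$ of length $h$ satisfies
\[\left|\Pr(\Gamma x=y)-\frac1{|\PP^1(\Z/q\Z)|}\right|\leq\lambda^h\]
for all $q$ and all $x,y\in\PP^1(\Z/q\Z)$.
\end{lemma}

\begin{proof}
The two elementary matrices generate $\mathrm{SL}_2(\Z)$. Selberg's theorem (see \cite[Chapter~4]{Lub}) therefore gives $\kappa>0$ with the following property: for every $q$, each function of mean $0$ and $L^2$-norm $1$ on $\mathrm{SL}_2(\Z/q\Z)$ is moved a distance at least $\kappa$ by one of them. Averaging over our three matrices thus has norm at most $\lambda=(1-\kappa^2/9)^{1/2}$ on functions of mean $0$. The same bound holds for the transitive action on $\PP^1(\Z/q\Z)$.
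\end{proof}

\begin{lemma}\label{lem:sieve}
Let $z$ be sufficiently large, let $h\geq(\log z)^2$, and let $v\in\Z^2$ be primitive. For each of at most $z$ primes $p$, forbid at most two points of $\PP^1(\Z/p\Z)$. Then a random word of length $h$ sends $v$ to a vector avoiding all forbidden points with probability at least $(\log z)^{-3}$.
\end{lemma}

\begin{proof}
Let $\delta_p\leq2/(p+1)$ be the proportion of forbidden points. Mertens' estimates give $\sum\delta_p\leq2\log\log z+O(1)$ and $\prod(1-\delta_p)\gg(\log z)^{-2}$. Take an odd integer $r=20\log\log z+O(1)$. By the Bonferroni inequalities and Lemma~\ref{lem:mixing}, the probability is at least
\[\prod(1-\delta_p)-\frac{(\sum\delta_p)^{r+1}}{(r+1)!}-(2z+2)^r\lambda^h.\]
The last two terms are $O((\log z)^{-10})$.
\end{proof}

A linear form that is nonzero modulo $p$ vanishes at exactly one point of $\PP^1(\Z/p\Z)$. In particular, Lemma~\ref{lem:sieve} lets us make two primitive linear forms simultaneously coprime to any $z$ given primes.

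\subsection{Merging}

The disjoint sum of two posets has many linear extensions, but its binomial factor has many small prime divisors. The next lemma removes these divisors at the cost of a few elements.

\begin{lemma}\label{lem:merge}
Let $L$ be a primitive poset with $\ell\geq2$ elements, and let $s\geq2$. Let $z\geq(s+\ell)^3$ be sufficiently large, let $h=\lceil(\log z)^2\rceil$, and let $\mathcal P$ be a set of at most $z/2$ primes. There is a frame $K$ of size $\ell+2h+6$ such that $f_K(s)$ and $f_K(s-1)$ are coprime to each other and to all primes in $\mathcal P$, and
\begin{equation}\label{eq:merge}
\ext(L)\binom{s+\ell}{\ell}\leq f_K(s)\leq(s+\ell+2h+6)^{2h+6}\ext(L)\binom{s+\ell}{\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ witness that $L$ is primitive. Adding an element above $L\setminus x$ gives a fork with primitive vector $(\ext(L),\ext(L\setminus x))$. Apply a word of length $h$, to be chosen shortly, and call the resulting vector $(\alpha,\beta)$ and the resulting port $x'$. Then add an element $y$ above everything except $x'$. We obtain a poset $L'$ with $\ell'=\ell+h+2$ elements and
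\[F:=\ext(L')=\alpha+2\beta,\qquad E:=\ext(L'\setminus x')=\beta.\]

Place two incomparable elements $b,b'$ below a chain with $\sigma$ elements, take the disjoint sum with $L'$, and add the relation $b<y$. Call the result $P_\sigma$. We count linear extensions by omitting the last relation and subtracting the extensions in which all of $L'\setminus x'$ precedes $b$. With $R(\sigma)=F+(\sigma+1)E$, this gives
\begin{align*}
\ext(P_\sigma\setminus b)&=F\binom{\sigma+1+\ell'}{\ell'},\\
\ext(P_\sigma\setminus b')&=F\binom{\sigma+1+\ell'}{\ell'}-R(\sigma),\\
\ext(P_\sigma)&=2F\binom{\sigma+2+\ell'}{\ell'}-\bigl(F+(\sigma+2)E\bigr)-\bigl((\ell'+1)F+\ell'(\sigma+1)E\bigr).
\end{align*}
In the last line, the two subtracted terms correspond to $b$ preceding or following $b'$.

Put $Y(\sigma)=\ext(P_\sigma)+\ext(P_\sigma\setminus b)$. Then $Y(\sigma)=Y_1F-Y_2E$, where $Y_1,Y_2$ are positive integers depending only on $\sigma$ and $\ell'$. Hence
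\[Y(\sigma)\equiv-\Delta(\sigma)E\pmod{R(\sigma)},\qquad\text{where }\Delta(\sigma)=(\sigma+1)Y_1+Y_2>0.\]
The number $\Delta(s)\Delta(s-1)$ does not depend on the word and has fewer than $z$ prime factors. By Lemma~\ref{lem:sieve}, we can choose the word so that $R(\sigma)=\alpha+(\sigma+3)\beta$ is coprime to it for both $\sigma\in\{s,s-1\}$. As $\gcd(R(\sigma),E)=1$, the two vectors $(Y(\sigma),R(\sigma))$ are then primitive. They are positive and distinct, so their determinant is nonzero. It has $O((s+\ell')^2)\leq z/2$ prime factors.

Finally, take a standard fork $Z$ with $h+2$ elements and vector $(\alpha',\beta')$. Form $Z\oplus_GP_\sigma$, where $G$ matches $x_1$ to $b$ and $x_2$ to $b'$, and replace the chain by $\ast$. The resulting frame has
\[f_K(\sigma)=\alpha'Y(\sigma)+\beta'\bigl(Y(\sigma)-R(\sigma)\bigr).\]
By Lemma~\ref{lem:sieve}, we can make $f_K(s)$ and $f_K(s-1)$ coprime to $\mathcal P$ and to the determinant. A common prime factor would divide the determinant, so there is none. Since $K$ contains $L+\{\ast\}$ as an induced subposet, \eqref{eq:merge} follows from \eqref{eq:induced}.
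\end{proof}

We call $K$ a \textit{merging frame} for $L$. As a first application, nearly extremal primitive posets exist at every scale.

\begin{lemma}\label{lem:scales}
Let $0<\rho_1<\rho$. For every sufficiently large $y$, there is a primitive poset $L$ with $y\leq|L|\leq3y$ and $\ext(L)\geq\rho_1^{|L|}|L|!$.
\end{lemma}

\begin{proof}
Write $\eta(L)=|L|^{-1}\log(|L|!/\ext(L))\geq0$. Let $L$ be primitive, with witness $x$ and large size $\ell$. Apply Lemma~\ref{lem:merge} with $s=\ell$, with $z=\ell^3$, and with the primes dividing $\ext(L)\ext(L\setminus x)$. The numbers
\[\ext(K[L])=f_K(\ell)\ext(L),\qquad\ext(K[L]\setminus x)=f_K(\ell-1)\ext(L\setminus x)\]
are coprime, so $K[L]$ is primitive. It has $2\ell+O(\log^2\ell)$ elements, and \eqref{eq:merge} gives $\eta(K[L])\leq\eta(L)+O(\ell^{-1}\log^3\ell)$. When we iterate, each step multiplies the size by a factor between $2$ and $3$, and the errors sum to $O(\ell^{-1}\log^3\ell)$. It remains to start from a large $L$ with $\eta(L)$ close to $\log(1/\rho)$.
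\end{proof}

\section{A dense family of posets}\label{sec:family}

In this section we prove the following statement, assuming Theorem~\ref{thm:number-theoretic}.

\begin{proposition}\label{prop:lower}
Let $0<\rho_0<\rho$. For all sufficiently large $n$, every positive integer $m\leq\rho_0^nn!$ belongs to $\LE(n)$.
\end{proposition}

By \eqref{eq:KS}, we may assume that $\log m\gg n/\log n$. Fix $\rho_1\in(\rho_0,\rho)$. Lemma~\ref{lem:scales} gives a primitive poset $L$ with $\ell\in[n^{1/100},3n^{1/100}]$ elements and $\ext(L)\geq\rho_1^\ell\ell!$. Set
\[z=\exp(\ell^{1/10}),\qquad h=\lceil\ell^{1/5}\rceil,\qquad g=\lceil\ell^{3/5}\rceil,\qquad\gamma=\exp(n\ell^{-1/15}).\]

The idea is to place almost all elements in copies of $L$, each of which multiplies the count by a number $U_t$. A graph on $2g$ further elements will supply a ``digit'' modulo $U_t$. Such a graph carries about $g^2$ bits, which is much more than $\log U_t$, although $g$ is much smaller than $\ell$.

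\subsection{The construction}\label{sec:construction}

Besides merging frames for $L$, we use three kinds of leaf frames. \textit{Small} frames come from words of length $h$, and \textit{random} frames come from words of length $\ell^2$. There is also one \textit{central} frame, whose fork has $\lfloor n\ell^{-1/20}\rfloor$ elements. A \textit{block} consists of $g$ consecutive random frames.

For an integer $J$ specified below, we build towers $P_1,P_2$. The core of $P_i$ is a standard fork of type $(D_i,C_i)$, obtained from a word of length $h$ and then padded with least elements to size $\lfloor n^{2/3}\rfloor$. From the inside out, the frames are as follows.
\begin{itemize}
\item The tower $P_1$ has $J$ \textit{levels}, then a block, then one small frame. Level $t$ consists of $4g$ small frames followed by a merging frame $K_t$.
\item The tower $P_2$ has an \textit{inner pool}, then the central frame, then an \textit{outer pool}, then one small frame. Each pool has $g$ \textit{layers}, and each layer consists of $2J$ small frames followed by a block.
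\end{itemize}

A \textit{color} is a pair consisting of an index in $\{1,2\}$ and one of the two pools. For each level $t$ and each color, choose a set $A$ of $g$ leaves in level $t$, and a set $B$ containing one leaf of a small frame from each layer of that pool. We take all these sets to be disjoint. For every family of $g$ distinct $\lfloor g/2\rfloor$-element subsets of $B$, fix one graph between $A$ and $B$ in which these are the neighborhoods of the vertices of $A$. Call these graphs \textit{admissible}. For each level and color, there are at least $2^{g^2/2}\geq n^{2\ell}$ of them.

Our posets are
\[P_G=P_1\oplus_GP_2^{\op}.\]
The graph $G$ consists of one admissible graph for each level and color, together with two \textit{special} edges. These join the port of the core of each tower to the outermost leaf of the other tower.

We now choose $J$. Let $J_0=\lfloor(n-2n\ell^{-1/20})/\ell\rfloor$. For $J\leq J_0$, only $O(n\ell^{-1/5})$ elements lie outside the copies of $L$ and the central frame, so $|P_G|\leq n$. The position $s_t\geq(t-1)\ell$ of $K_t$ does not depend on $J$. Put
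\[\Pi_J=\prod_{t=1}^J\ext(L)\binom{s_t+\ell}{\ell}\geq\rho_1^{J\ell}(J\ell)!.\]
Then $\Pi_{J_0}\geq\rho_1^nn!\exp(-o(n))>m$. Let $J<J_0$ be maximal with $\Pi_J\leq m\gamma^{-2\cdot10^4}$.

For a frame $K$ at position $s$, write $U=f_K(s)$ and $V=f_K(s-1)$. We use the subscript $t$ for $K_t$ and the subscript $\ast$ for the central frame. By \eqref{eq:merge},
\begin{equation}\label{eq:size}
U_t\leq n^{2\ell},\qquad U_1\cdots U_J=m\gamma^{-2\cdot10^4+o(1)}.
\end{equation}

Each noncentral frame has two \textit{marked numbers}. These are $U$ and $V$, except for the outermost frame of each tower, where they are $D=U-V$ and $V$. The two marked numbers of a leaf frame are automatically coprime. We make all marked numbers pairwise coprime by choosing the frames one at a time, in the following order.
\begin{enumerate}
\item Choose the small frames by Lemma~\ref{lem:sieve}.
\item Choose the merging frames by Lemma~\ref{lem:merge}. Require also that $U_t$ and $V_t$ be coprime to all primes up to $z$, and to the numbers $D,f_K(1),\ldots,f_K(n)$ of every small frame $K$.
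\item Choose each random frame from a random word, conditioned on its marked numbers being coprime to all earlier ones.
\end{enumerate}
Each choice must avoid at most $\pi(z)+n^4\leq z/2$ primes, so the lemmas apply. The cores and the central frame will be chosen later.

Expand $\ext(P_G)$ by \eqref{eq:graph} and \eqref{eq:tower}. At shift $k$, the central frame contributes $(1-k)U_\ast+kV_\ast$. Therefore
\begin{equation}\label{eq:total}
\ext(P_G)=D_2(D_1W_1+C_1R_1)\,U_\ast+D_1(D_2W_2+C_2R_2)\,V_\ast,
\end{equation}
where the integers $W_i,R_i$ do not depend on the types of the cores or the central frame.

The terms $R_1,R_2$ come from the special edges and do not depend on the admissible graphs. Explicitly, $R_1$ is the product of the marked numbers $V$ in $P_1$ and the marked numbers $U$ and $D$ in $P_2$, and $R_2$ is the product of the remaining marked numbers. Thus $\gcd(R_1,R_2)=1$.

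The vector $(W_1,W_2)$ is a constant vector plus one contribution from each admissible graph, and $W_2\geq0$. Graphs that use the outer pool contribute only to $W_1$.

\subsection{Counting the values}

We need a version of the Schwartz--Zippel lemma for composite moduli.

\begin{lemma}\label{lem:SZ}
Let $U\geq1$, and let $\Psi$ be a multilinear form in $r$ pairs of variables that is nonzero modulo each prime dividing $U$. Let $\Lambda\geq1$, and let $c_1,\ldots,c_r$ be random primitive vectors. Suppose that for all $i$ and $d\mid U$, given $c_1,\ldots,c_{i-1}$, the vector $c_i$ represents each point of $\PP^1(\Z/d\Z)$ with probability at most $\Lambda/d$. Then
\[\Pr\bigl(U\mid\Psi(c_1,\ldots,c_r)\bigr)\leq(r\Lambda)^{\Omega(U)}/U.\]
\end{lemma}

\begin{proof}
Let $\Psi_i$ be the result of substituting $c_1,\ldots,c_i$, and let $u_i$ be the greatest common divisor of $U$ and the coefficients of $\Psi_i$. Then $1=u_0\mid u_1\mid\cdots\mid u_r$. Fix $c_1,\ldots,c_{i-1}$ and a divisor $d$ of $U/u_{i-1}$. For each prime $p\mid d$, some monomial in the later variables has a coefficient in $\Psi_{i-1}/u_{i-1}$ that is a nonzero linear form in $c_i$ modulo $p$. So the event $u_i=du_{i-1}$ confines $c_i$ to one point of $\PP^1(\Z/d\Z)$.

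There are at most $r^{\Omega(U)}$ ordered factorizations $U=d_1\cdots d_r$. Each has at most $\Omega(U)$ factors greater than $1$, so it occurs as the sequence $(u_i/u_{i-1})$ with probability at most $\Lambda^{\Omega(U)}/U$.
\end{proof}

\begin{lemma}\label{lem:dense}
The random frames can be chosen so that, for each index in $\{1,2\}$, the total contribution to $(W_1,W_2)$ of the graphs with that index takes at least $(U_1\cdots U_J)^2\gamma^{-o(1)}$ values.
\end{lemma}

\begin{proof}
Fix a level $t$ and a color. Consider the contribution of an admissible graph $H$ to $W_1$ if the pool is outer, and to $W_2$ if the pool is inner. Deleting leaves of level $t$ does not affect $K_1,\ldots,K_{t-1}$. So this contribution equals $U_1\cdots U_{t-1}\Phi_t(H)$, where $\Phi_t(H)$ is a multilinear form in the types of the random frames.

We claim that if $H\neq H'$, then $\Phi_t(H)-\Phi_t(H')$ is nonzero modulo every prime $p\mid U_t$. Choose a neighborhood $T_0\subseteq B$ that occurs in $H$ but not in $H'$. We evaluate the forms at convenient integer points, which need not be types of forks. A random frame at position $s$ and shift $k$ contributes $D(s+1-k)+C$. This is $1$ at $(D,C)=(0,1)$, and it is $k-j$ at $(D,C)=(-1,s+1-j)$. A block can therefore be specialized so that its contribution vanishes at all shifts in $\{0,\ldots,g\}$ except for a prescribed one.

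Use the block of $P_1$ to select $|S|=1$ in \eqref{eq:graph}. The shifts at the blocks of our pool determine $T\subseteq B$, so we can use these blocks to select $T=T_0$. Set the remaining types to $(0,1)$. Now no term of $\Phi_t(H')$ survives, and exactly one term of $\Phi_t(H)$ does. It is a product of $V_t\cdots V_J$, of numbers $D$ and $f_K(\sigma)$ from small frames, and of nonzero integers of absolute value at most $g$. None of these is divisible by $p$, which proves the claim.

Since $\lambda^{\ell^2}\leq1/U_t$, Lemmas~\ref{lem:mixing} and \ref{lem:sieve} show that the random frames satisfy the hypothesis of Lemma~\ref{lem:SZ} with $\Lambda=2(\log z)^3$. There are $r=2g^2+g$ of them, so $r\Lambda\leq n$. For independent uniform admissible graphs $H,H'$, the probability that $\Phi_t(H)\equiv\Phi_t(H')\pmod{U_t}$ is therefore at most $2n^{\Omega(U_t)}/U_t$ on average over the frames. As $4J<n$, Markov's inequality gives one choice of frames for which it is at most $2n^{\Omega(U_t)+1}/U_t$ for every level and color. By Cauchy--Schwarz, each $\Phi_t$ then takes at least $U_t/(2n^{\Omega(U_t)+1})$ values modulo $U_t$.

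For a fixed color, keep one graph for each such value at each level. The resulting sums $\sum_tU_1\cdots U_{t-1}\Phi_t(H_t)$ are distinct, as one sees by considering the first level at which two choices differ. All prime factors of $U_t$ exceed $z$, so $\Omega(U_t)\leq2\ell^{9/10}\log n$. The number of sums is thus at least
\[U_1\cdots U_J\exp\bigl(-O(n\ell^{-1/10}\log^2n)\bigr)=U_1\cdots U_J\,\gamma^{-o(1)}.\]
For a fixed index, the inner graphs give this many contributions to $W_2$. For each of them, the outer graphs give this many contributions to $W_1$.
\end{proof}

\subsection{Removing common factors}

\begin{lemma}\label{lem:cores}
For every choice of admissible graphs, the cores can be chosen so that the coefficients of $U_\ast$ and $V_\ast$ in \eqref{eq:total} are coprime.
\end{lemma}

\begin{proof}
Write $Y_i=D_iW_i+C_iR_i$. Since $\gcd(R_1,R_2)=1$, Lemma~\ref{lem:sieve} lets us choose the second core with $\gcd(Y_2,R_1)=\gcd(D_2,R_2)=1$. Note that $Y_2>0$. The form $Y_1$ is nonzero modulo every prime dividing $Y_2$, so we can next choose the first core with $\gcd(Y_1,Y_2)=\gcd(D_1,D_2R_1)=1$. Both choices involve at most $n^4\leq z$ primes. Finally, $\gcd(D_i,Y_i)=\gcd(D_i,C_iR_i)=1$, and so $\gcd(D_2Y_1,D_1Y_2)=1$.
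\end{proof}

\subsection{Connecting Theorems~\ref{thm:main} and \ref{thm:number-theoretic}}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix random frames as in Lemma~\ref{lem:dense}, and consider all pairs consisting of one total contribution for each index. There are at most $9^h\leq\gamma$ choices of cores. Hence one choice satisfies Lemma~\ref{lem:cores} for at least a proportion $1/\gamma$ of these pairs, and we fix it. If the central frame has type $(D,C)$, then \eqref{eq:total} becomes
\[\ext(P_G)=Dv_1+Cv_2,\qquad
\begin{pmatrix}v_1\\v_2\end{pmatrix}=\begin{pmatrix}s_\ast+1&s_\ast\\1&1\end{pmatrix}\begin{pmatrix}D_2Y_1\\D_1Y_2\end{pmatrix}.\]
The matrix has determinant $1$. So $v$ ranges over a sumset $\mathcal A+\mathcal B$ with $|\mathcal A|,|\mathcal B|\geq(U_1\cdots U_J)^2\gamma^{-o(1)}$, and at least a proportion $1/\gamma$ of the pairs have primitive sums.

We next locate $v$. Let $N_0=\ext(P_1)\ext(P_2)/U_\ast$ and $N=(s_\ast+1)N_0$. A frame of size $k$ has $U\leq n^k$, so $N=U_1\cdots U_J\gamma^{o(1)}$. The first term of \eqref{eq:graph} contributes $(N,N_0)$ to $v$. Every other nonzero term contributes a positive multiple of $(s_\ast+1-k,1)$ for some $0\leq k\leq g$. By \eqref{eq:leaf}, each deleted leaf reduces the factor of its frame at least $n^{2/3}$-fold. Hence
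\[0\leq\frac{v_2}{N_0}-1\leq2n^{-2/3}+4J\sum_{j\geq2}(2gn^{-2/3})^j=o(1),\]
and $v\in[N,2N]\times[1,2N]$.

By \eqref{eq:size}, we have $X=\lfloor m/(8N)\rfloor=\gamma^{2\cdot10^4+o(1)}$. Also $\log N\gg n/\log n$ and $\log m\leq n\log n$, so all hypotheses of Theorem~\ref{thm:number-theoretic} hold. It gives $m=Dv_1+Cv_2$ with
\[s(D,C)\ll n\ell^{-1/15}\log^2n=o(n\ell^{-1/20}).\]
There is therefore a standard fork of type $(D,C)$ with the size reserved in the central frame. With this fork, $\ext(P_G)=m$ and $|P_G|\leq n$.
\end{proof}

\section{Representations with a small sum of quotients}\label{sec:circle}

We now prove Theorem~\ref{thm:number-theoretic}. The notation in this section is independent of the previous one. Put
\[H=\log X(\log\log X)^2,\qquad Q=X^{1/200}\geq\gamma^{50},\qquad Y=NX/Q.\]
Let $\mathcal R$ be the set of integer vectors $c=(D,C)$ with $X<D\leq10X$ and $1\leq C\leq X$. For a finitely supported function $f$ on $\Z^2$, write $\widehat f(\alpha)=\sum_cf(c)\ee(\alpha\cdot c)$.

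\subsection{A weight that detects small sums of quotients}

Let $\varphi(t)=\min(1,10X/(H|t|))$ for $|t|\leq10X$, with $\varphi(0)=1$, and let $\varphi(t)=0$ otherwise. Comparison with an integral gives
\begin{equation}\label{eq:phi}
\sum_{a\geq1}\varphi(ra)\ll\frac{X\log H}{Hr}\quad(r\geq1),\qquad\text{and we have}\quad\frac{\log X\log H}{H}=o(1).
\end{equation}
For $c\in\mathcal R$ and $x\in\Z/D\Z$, define
\begin{align*}
\beta(c)&=\sum_{1\leq r\leq X^{0.9}}\ \sum_{\substack{0\leq k\leq r\\\gcd(k,r)=1}}\varphi\bigl(r(rC-kD)\bigr),\\
\Theta_D(x)&=\min\Biggl(1,\ \sum_{0<|a|\leq10X^{0.1}}\ \sum_{\substack{r\geq1\\r\equiv ax\ (\mathrm{mod}\ D)}}\varphi(ra)\Biggr).
\end{align*}
Reduced fractions with denominators in $[R,2R)$ are at least $1/(4R^2)$ apart. So each dyadic range of $r$ contributes $O(1)$ to $\beta(c)$, and $\beta(c)\ll\log X$.

Let $\theta_D$ be the mean of $\Theta_D$. For a fixed $a$, with $d=\gcd(a,D)$, the inner sum has mean $(d/D)\sum_{j\geq1}\varphi(jda)\ll\log H/(H|a|)$. Thus $\theta_D=o(1)$.

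Let $w_0=\frac12-\beta$ on $\mathcal R$ and $w_0=0$ elsewhere. For primitive $c\in\mathcal R$, set
\[w(c)=w_0(c)-\bigl(\Theta_D(\overline C)-\theta_D\bigr),\]
where $\overline C$ is the inverse of $C$ modulo $D$. Set $w=0$ elsewhere. Both $w_0$ and $w$ are $O(\log X)$.

\begin{lemma}\label{lem:weight}
If $w(c)>0$, then $s(D,C)\leq H$.
\end{lemma}

\begin{proof}
Let $a_0=D,a_1=C,a_2,\ldots$ be the nonzero remainders in the Euclidean algorithm, and let $q_i=\lfloor a_{i-1}/a_i\rfloor$. Index the convergents $k_i/r_i$ of $C/D$ so that $k_1/r_1=0/1$, and put $r_0=0$. Then $|r_iC-k_iD|=a_i$ and $D=r_ia_{i-1}+r_{i-1}a_i$. Hence $1\leq q_i\leq D/(r_ia_i)$, and $\varphi(r_ia_i)\geq\min(1,q_i/H)$.

This term occurs in $\beta(c)$ if $r_i\leq X^{0.9}$, and otherwise it occurs in the sum defining $\Theta_D(\overline C)$. So $\sum q_i>H$ implies $\beta(c)+\Theta_D(\overline C)\geq1$, and then $w(c)<0$.
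\end{proof}

\subsection{Fourier estimates}

\begin{lemma}\label{lem:mobius}
Uniformly for $\alpha\in\mathbb R^2$, we have
\[\widehat w(\alpha)=\sum_{d\leq Q^4}\frac{\mu(d)}{d^2}\sum_{j\in(\Z/d\Z)^2}\widehat{w_0}(\alpha+j/d)+O\left(\frac{X^2\log X}{Q^4}\right).\]
\end{lemma}

\begin{proof}
As a function of $y\in\Z/D\Z$, the sum of $\varphi(ra)$ over positive $r\equiv y$ has cyclic total variation at most $2$. Substituting $y=ax$ multiplies the variation by at most $|a|$. So $\Theta_D$ has total variation $O(X^{0.2})$, and
\[\Theta_D(x)-\theta_D=\sum_{0<|j|\leq D/2}b_j\,\ee(jx/D),\qquad b_j\ll X^{0.2}/|j|.\]
Weil's bound \cite[Corollary~11.12]{IK} states that the Kloosterman sum $S(j,j';D)$ has modulus at most $\tau(D)\gcd(j,j',D)^{1/2}D^{1/2}$. By completion, for every real $\xi$,
\[\sum_{\substack{1\leq C\leq X\\\gcd(C,D)=1}}\ee\left(\frac{j\overline C}{D}+\xi C\right)\ll\gcd(j,D)^{1/2}X^{1/2+o(1)}.\]
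Summing over $j$ and $D$ shows that $\Theta_D(\overline C)-\theta_D$ contributes at most $X^{1.7+o(1)}$ to $\widehat w(\alpha)$.

In the remaining part, detect primitivity by $\sum_{d\mid c}\mu(d)$. The terms with $d>Q^4$ contribute $O(X^2Q^{-4}\log X)$. For the others, detect $d\mid c$ with additive characters.
\end{proof}

\begin{lemma}\label{lem:nonzero}
Suppose that $\alpha$ is within $2Q/X$, in each coordinate, of a point of $q^{-1}\Z^2\setminus\Z^2$ with $q\leq Q^5$. Then $\widehat{w_0}(\alpha)\ll Q^5X^{1.9}$.
\end{lemma}

\begin{proof}
The constant $\frac12$ contributes $O(Q^5X)$. Fix a pair $u=(r,k)$ from the definition of $\beta$, and let $f(c)=\varphi(r(rC-kD))1_{\mathcal R}(c)$. Choose $u'=(r',k')$ with $rk'-kr'=1$, $0\leq r'\leq r$ and $0\leq k'\leq\max(k,1)$.

The function $f$ is supported on $O(X/r)$ lattice lines parallel to $u$, each with $O(X/r)$ points in $\mathcal R$. Translation by $u$ preserves these lines, so it changes $f$ by $O(X/r)$ in $\ell^1$-norm. Translation by $u'$ moves each line to the next. Since $\varphi$ has total variation $2$, the resulting change in the first factor of $f$ costs $O(X/r)$. If $k\geq1$, then $O(1)$ points on each line cross the boundary of $\mathcal R$. If $k=0$, then $r=1$ and $O(X)$ points cross it in total. So translation by $u'$ also changes $f$ by $O(X/r)$.

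As $u,u'$ form a basis of $\Z^2$, one of $\|\alpha\cdot u\|$ and $\|\alpha\cdot u'\|$ is at least $1/q-4QX^{-0.1}\geq1/(2Q^5)$. Hence $\widehat f(\alpha)\ll Q^5X/r$. Now sum over $k$ and $r$.
\end{proof}

We will use the Fej\'er kernel
\[F(y)=\int_{\mathbb R}\max(0,1-Y|\eta|)\,\ee(\eta y)\,d\eta=\frac1Y\left(\frac{\sin(\pi y/Y)}{\pi y/Y}\right)^2.\]

\begin{lemma}\label{lem:integral}
For $v\in[N,2N]\times[1,2N]$, we have
\[I(v):=\sum_cw_0(c)F(c\cdot v-m)=\left(\frac12+o(1)\right)\frac X{v_1}.\]
\end{lemma}

\begin{proof}
By Poisson summation, the sum of $F$ over a two-sided arithmetic progression with difference $\Delta\leq Y$ is $1/\Delta$. For $1\leq C\leq X$, the real solution $D$ of $c\cdot v=m$ lies in $[3X,9X]$. So the sum of $F(c\cdot v-m)$ over $X<D\leq10X$ is $1/v_1+O(1/(QN))$. This gives the main term.

Along a lattice line parallel to $u=(r,k)$, the values $c\cdot v$ form a progression with difference $u\cdot v\in[rN,4rN]$, and $4rN\leq Y$. By \eqref{eq:phi}, the contribution of $\beta$ is therefore
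\[\ll\sum_{r\leq X^{0.9}}r\cdot\frac{X\log H}{Hr}\cdot\frac1{rN}=o(X/N).\qedhere\]
\end{proof}

\subsection{The circle method}

\begin{proof}[Proof of Theorem~\ref{thm:number-theoretic}]
Let $v$ be the sum of independent uniform elements of $\mathcal A$ and $\mathcal B$, and let $d_v=\gcd(v_1,v_2)$. Each value of $v$ has probability at most $\gamma/N^2$, so
\begin{equation}\label{eq:gcd}
\Pr(d\mid d_v)\leq4\gamma/d^2\qquad(d\geq1).
\end{equation}
The assumption on $\log m$ gives
\begin{equation}\label{eq:divisors}
\max\Biggl(\frac m{\phi(m)},\ \sum_{d\mid m}d^{-1/2}\Biggr)\leq\prod_{p\mid m}(1-p^{-1/2})^{-1}\leq\exp\bigl(O(\sqrt{\log m})\bigr)\leq\gamma.
\end{equation}
By Lemma~\ref{lem:weight}, it suffices to prove that
\[\sum_cw(c)\Pr(c\cdot v=m)=\int_0^1\mathbb E\,\widehat w(\theta v)\,\ee(-m\theta)\,d\theta\]
is positive. We split the integral using the weights $\psi$ and $1-\psi$, where
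\[\psi(\theta)=\sum_{q\leq Q}\ \sum_{b\in(\Z/q\Z)^\times}\max\bigl(0,1-Y\|\theta-b/q\|\bigr).\]
The summands have disjoint supports, so $0\leq\psi\leq1$. Also $\int\psi\leq Q^3/(NX)$.

\medskip
\noindent\textit{Major arcs.}
Let $\theta=b/q+\eta$ with $|\eta|\leq1/Y$. The point $bv/q+j/d$ is integral for exactly one $j\in(\Z/d\Z)^2$ if $q\mid dd_v$, and for none otherwise. Lemmas~\ref{lem:mobius} and \ref{lem:nonzero} therefore give
\[\widehat w(\theta v)=\kappa_v(q)\,\widehat{w_0}(\eta v)+O\left(\frac{X^2\log X}{Q^4}\right),\qquad\kappa_v(q)=\sum_{\substack{d\geq1\\q\mid dd_v}}\frac{\mu(d)}{d^2}\ll\frac{\gcd(q,d_v)^2}{q^2}.\]
Here we used $Q^9X^{1.9}\leq X^2/Q^4$ and extended the sum over $d$ to infinity. Let $\mathfrak c_q(m)$ be the Ramanujan sum. The part of the integral weighted by $\psi$ is
\[\mathbb E\Biggl[I(v)\sum_{q\leq Q}\mathfrak c_q(m)\kappa_v(q)\Biggr]+O\left(\frac{X\log X}{NQ}\right).\]

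Recall that $|\mathfrak c_q(m)|\leq\gcd(q,m)$ and $\sum_{q\mid k}\mathfrak c_q(m)=k1_{k\mid m}$. The complete series is thus
\[\sum_{q\geq1}\mathfrak c_q(m)\kappa_v(q)=\sum_{d\geq1}\frac{\mu(d)}{d}\,d_v1_{dd_v\mid m}=
\begin{cases}d_v\prod_{p\mid m/d_v}(1-1/p)&\text{if }d_v\mid m,\\0&\text{otherwise.}\end{cases}\]
This is always nonnegative, and it is at least $1/\gamma$ when $d_v=1$. By \eqref{eq:gcd}, we have $\mathbb E\gcd(q,d_v)^2\leq4\gamma\tau(q)$. So the expected modulus of the tail $q>Q$ is
\[\ll\gamma\sum_{q>Q}\frac{\tau(q)\gcd(q,m)}{q^2}\ll\gamma Q^{-1/3}\sum_{q\geq1}\frac{\gcd(q,m)}{q^{3/2}}\ll\gamma^2Q^{-1/3},\]
by \eqref{eq:divisors}. Since $\Pr(d_v=1)\geq1/\gamma$, Lemma~\ref{lem:integral} shows that the major arcs contribute $\gg\gamma^{-2}X/N$.

\medskip
\noindent\textit{Minor arcs.}
For each primitive $c\in\mathcal R$, push the measure $(1-\psi(\theta))\,d\theta$ forward to $(\mathbb R/\Z)^2$ by $\theta\mapsto\theta c$. Let $\nu$ be the sum of these measures. We claim that every square $B$ of side $2/N$ satisfies
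\begin{equation}\label{eq:square}
\nu(B)\ll\delta X/N,\qquad\text{where }\delta=Q^{-1/3}.
\end{equation}

We use the following observation. If $k,k'\geq1$ and $k'\|k\eta\|+k\|k'\eta\|<1$, then $\eta$ is within $\|k\eta\|/k$ of a multiple of $1/\gcd(k,k')$. Indeed, the integers $j,j'$ nearest to $k\eta,k'\eta$ satisfy $|k'j-kj'|<1$, so $j/k=j'/k'$. In the applications below, the hypothesis holds because $X\leq N^{1/10}$.

Applied with $(k,k')=(D,C)$, the observation shows that $\{\theta:\theta c\in B\}$ has measure $O(1/(NX))$. This proves \eqref{eq:square} unless the set is nonempty for at least $\delta X^2$ vectors $c$, so suppose that it is.

If $\xi$ is the center of $B$, then each such $c$ satisfies $\|C\xi_1-D\xi_2\|\leq11X/N$. Some $D$ occurs with $\gg\delta X$ values of $C$. Among their differences are positive integers $k\gg\delta X$ and $k'\ll1/\delta$ with $\|k\xi_1\|,\|k'\xi_1\|\ll X/N$. So $\xi_1$ is within $O(1/(\delta N))$ of a fraction with denominator $O(1/\delta)$. The same argument applies to $\xi_2$.

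Let $q\ll\delta^{-2}$ be a common denominator, so that $q\leq Q$. Whenever $\theta c\in B$, we have $\|q\theta D\|,\|q\theta C\|\ll q/(\delta N)$. By the observation, $\theta$ is within $O(1/(\delta NX))$ of a multiple of $1/q$. Thus $1-\psi(\theta)\ll1/(\delta Q)\leq\delta$, and \eqref{eq:square} follows in this case too.

The large sieve inequality, in its form for measures, states that a trigonometric polynomial $T$ with frequencies in a square of side $2N$ satisfies
\[\int|T|^2\,d\nu\ll N^2\,\|T\|_2^2\,\sup_B\nu(B).\]
(To see this, write $T$ as its convolution with a modulated de la Vall\'ee Poussin kernel and apply Cauchy--Schwarz.) Apply it to the Fourier transforms of the uniform probability measures on $\mathcal A$ and $\mathcal B$, for which $\|T\|_2^2\leq\gamma/N^2$. By Cauchy--Schwarz and \eqref{eq:square}, the part of the integral weighted by $1-\psi$ is
\[\ll\gamma Q^{-1/3}(\log X)\,X/N=o(\gamma^{-2}X/N).\]
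The major arcs dominate, and the theorem follows.
\end{proof}

\section{Zigzag posets}\label{sec:zigzag}

To prove $\rho\geq2/\pi$, we make a zigzag poset primitive by adding a few elements. We begin with a general criterion.

\begin{lemma}\label{lem:cuts}
Let $P$ be a poset with $\ell$ elements, where $\ell$ is large. Let $I_1,\ldots,I_r$ be nonempty proper ideals, with $r\leq\ell$, such that the numbers $\ext(I_i)\ext(P\setminus I_i)$ have no common prime factor. Then there is a primitive poset with between $\ell$ and $\ell+O(r\log^2\ell)$ elements and at least $\ext(P)$ linear extensions.
\end{lemma}

\begin{proof}
Put $z=\ell^3$. We use towers over singleton cores, made of leaf frames from words of length $\lceil(\log z)^2\rceil$. Let $P_1$ have leaves $a_1,a_1',\ldots,a_r,a_r',a_0$, with $a_0$ outermost, and let $P_2$ have leaves $b_1,\ldots,b_r$. Obtain $P^\ast$ from $P_1\oplus P\oplus P_2^{\op}$ by deleting, for each $1\leq i\leq r$, the relations
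\[a_i<x,\ a_i'<x\quad(x\in I_i),\qquad x<b_i\quad(x\in P\setminus I_i),\qquad a_i<b_i.\]
The remaining relations are transitive. As in \eqref{eq:graph},
\[\Phi:=\ext(P^\ast)=\sum_{S,T}c(S,T)\ext(P_1\setminus S)\ext(P_2\setminus T).\]
Here $S,T$ are sets of leaves, and $c(S,T)$ counts the linear extensions of $P\cup S\cup T$ that begin and end in $P$. We have
\begin{equation}\label{eq:cuts}
\begin{gathered}
c(\{a_i\},\emptyset)=c(\{a_i'\},\emptyset)>0,\\
c(\{a_i\},\{b_i\})-c(\{a_i'\},\{b_i\})=\ext(I_i)\ext(P\setminus I_i),
\end{gathered}
\end{equation}
because the difference counts the extensions that list $I_i$, $b_i$, $a_i$, $P\setminus I_i$ in this order.

Regard $\Phi$ as a multilinear form in the types of the frames. For a set $R$ of leaves, consider the monomial that uses $D$ for the leaves in $R$ and $C$ for the others. Its coefficient in $\ext(P_j\setminus S)$ is $0$ unless $S\subseteq R$, and it is $1$ if $S=R$. So the products $\ext(P_1\setminus S)\ext(P_2\setminus T)$ are linearly independent over every field. By \eqref{eq:cuts}, the form $\Phi$ is primitive.

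Order the pairs of variables with that of $a_0$ first, then the others from $P_1$, then those from $P_2$. For each pair $(D,C)$ except the first, arrange the coefficients of $D$ and of $C$ in $\Phi$ as the two rows of a matrix. Its columns are indexed by monomials in the earlier variables, and its entries are polynomials in the later variables. We claim that this matrix has a nonzero $2\times2$ minor.

Setting a type to $(0,1)$ removes the terms in which that leaf is deleted, and it makes the factor of the frame equal to $1$ in the other terms. For a leaf $a\neq a_0$ of $P_1$, do this for all frames except those of $a$ and $a_0$, whose positions we call $s$ and $s_0$. We obtain
\[\ext(P)\bigl(D(s+1)+C\bigr)\bigl(D_0(s_0+1)+C_0\bigr)+c(\{a\},\emptyset)\,D\,(D_0s_0+C_0),\]
which has rank $2$. For $b_i$, do it for the other frames of $P_2$. The rows then span the same space as
\[\sum_Sc(S,\emptyset)\ext(P_1\setminus S)\qquad\text{and}\qquad\sum_Sc(S,\{b_i\})\ext(P_1\setminus S),\]
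which are independent by \eqref{eq:cuts}. This proves the claim. Fix one nonzero minor for each pair.

Now choose the forks from the last to the second, keeping $\Phi$ primitive and the remaining minors nonzero. At each step, the minor of the current pair has become a nonzero integer. It is at most $(|P^\ast|!)^2$ in modulus, so it has at most $\ell^2$ prime factors. To keep $\Phi$ nonzero modulo $p$, we must avoid at most one point if $p$ divides this minor, and no point otherwise. Each remaining minor is a homogeneous quadratic in the current pair, so it vanishes identically for at most two rational directions. We exclude each such direction by forbidding it modulo a new prime. Lemma~\ref{lem:sieve} provides the required fork.

In the end, $\Phi$ is a primitive linear form in $(D_0,C_0)$. Let $P'$ be obtained from $P^\ast$ by deleting the fork in the frame of $a_0$. Then $a_0$ is minimal in $P'$, and \eqref{eq:graph} gives $\Phi=D_0\ext(P')+C_0\ext(P'\setminus a_0)$. So the dual of $P'$ is primitive, and $\ext(P')\geq\ext(P)$ by \eqref{eq:induced}.
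\end{proof}

The zigzag poset $x_1<x_2>x_3<\cdots$ with $j$ elements has $E_j$ linear extensions, where $\sum E_jt^j/j!=\sec t+\tan t$. We have $E_j/j!\sim(4/\pi)(2/\pi)^j$, and $E_j$ is odd when $j$ is even (see \cite{StaAlt}). The next proof adapts the classical method of bounding an index of irregularity by a relative class number.

\begin{lemma}\label{lem:euler}
Let $p$ be an odd prime and $k=(p-1)/2$. For even $j\geq2$, whether $p$ divides $E_j$ depends only on $j$ modulo $p-1$. If $p$ is sufficiently large, then this happens for at most $\frac k2\bigl(1-\frac1{2\log p}\bigr)$ of the $k$ even residue classes.
\end{lemma}

\begin{proof}
Let $\chi_4$ be the nontrivial character modulo $4$. Comparing coefficients in
\[\sum_{0<a<2p}\chi_4(a)\exp(at)=\frac{1+\exp(2pt)}{2\cosh t}\]
and pairing $a$ with $2p-a$, we find that
\[(-1)^{j/2}E_j\equiv2\sum_{0<a<p}\chi_4(a)a^j\pmod p.\]
This proves the first statement.

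For an even character $\chi$ modulo $p$, put $S(\chi)=\sum_{0<a<p}\chi_4(a)\chi(a)$. If $\chi$ is nontrivial, then $\chi\chi_4$ is a primitive odd character modulo $4p$, and
\[S(\chi)=-\frac1{4p}\sum_{a=1}^{4p}a\,\chi(a)\chi_4(a)=L(0,\chi\chi_4)\neq0\]
by \cite[Chapter~4]{Was}. So $\Delta=\prod_{\chi\neq1}S(\chi)$, which is a Galois-invariant algebraic integer, is a nonzero rational integer. The odd numbers in $(0,p)$ represent $(\Z/p\Z)^\times/\{\pm1\}$, so $\sum_\chi|S(\chi)|^2=k^2$. For $k\geq2$, the AM--GM inequality gives $|\Delta|\leq(k+2)^{k/2}$.

Fix a prime above $p$ in the $(p-1)$-st cyclotomic field, where $p$ is unramified. Modulo this prime, the even characters reduce to the maps $a\mapsto a^j$ with $j$ even. Each even $j\in[2,p-3]$ with $p\mid E_j$ therefore contributes a factor of $p$ to $\Delta$. The number of classes in question is at most
\[1+\frac k2\cdot\frac{\log(k+2)}{\log p}=\frac k2\left(1-\frac{\log2-o(1)}{\log p}\right).\qedhere\]
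\end{proof}

\begin{proposition}\label{prop:zigzag}
We have $\rho\geq2/\pi$.
\end{proposition}

\begin{proof}
Fix $p_0>3$ such that the bound in Lemma~\ref{lem:euler} holds for $p\geq p_0$. Take a large $\ell$ with $\ell\equiv4\pmod{p-1}$ for all odd primes $p<p_0$, and let $P$ be the zigzag with $\ell$ elements. We choose ideals for Lemma~\ref{lem:cuts}.

The ideal of all minimal elements gives the number $((\ell/2)!)^2$, which has no prime factor greater than $\ell/2$. For even $j\in[2,\ell-2]$, the ideal $\{x_{j+1},\ldots,x_\ell\}$ gives $E_jE_{\ell-j}$. Since $E_2=1$, the choice $j=2$ gives a number with no prime factor less than $p_0$.

For $p_0\leq p\leq\ell/2$, Lemma~\ref{lem:euler} shows that $p\nmid E_jE_{\ell-j}$ for at least a proportion $1/(2\log p)$ of the even classes modulo $p-1$. So a uniformly random $j$ has this property with probability at least $1/(4\log\ell)$. By a union bound, some $\lceil8\log^2\ell\rceil$ values of $j$ handle all these primes.

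Lemma~\ref{lem:cuts} now gives a primitive poset with $\ell+O(\log^4\ell)$ elements and at least $E_\ell$ linear extensions.
\end{proof}

\section{Large linear extension numbers}\label{sec:large}

Both of our remaining bounds come from cutting a linear extension into short consecutive pieces. For pieces of size $2$, this is the domino argument from the study of sign imbalance \cite{StaSign}. Soukup \cite{Sou} used it to restrict the linear extension numbers of posets of height $2$.

\begin{lemma}\label{lem:odd}
If $|P|=n$ and $\ext(P)$ is odd, then $\ext(P)\leq(5/24)^{\lfloor n/4\rfloor}n!$.
\end{lemma}

\begin{proof}
Classify the linear extensions by the sets occupying positions $1$ to $4$, positions $5$ to $8$, and so on. The size of each nonempty class is the product of the linear extension numbers of these sets. Some class has odd size, so $P$ has $\lfloor n/4\rfloor$ disjoint $4$-element subposets with odd linear extension numbers.

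For a disconnected $4$-element poset, this number is a multiple of $4$ or $6$. For a connected one, it is at most $3!=6$ by \cite[Lemma~6.1]{KS}. So each of our subposets has at most $5$ linear extensions. A uniformly random ordering of $P$ orders these subposets independently, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:upper}, \ref{prop:lower} and \ref{prop:zigzag} give $M(n)=(\rho+o(1))^nn!$ with $\rho\geq2/\pi$. Lemma~\ref{lem:odd} gives $M(n)\leq(5/24)^{\lfloor n/4\rfloor}n!+2$, so $\rho\leq(5/24)^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $k$ be the largest number of disjoint comparable pairs in an $n$-element poset $P$. Then $\ext(P)\leq n!/2^k$. Classify the linear extensions by the unordered pairs in positions $2i-1$ and $2i$. Each nonempty class has size $2^j$, where $j\geq\lfloor n/2\rfloor-k$ is the number of these pairs that are incomparable. Hence $2^{\lfloor n/2\rfloor-k}$ divides $\ext(P)$. Each of the $\lfloor n/2\rfloor+1$ values of $k$ therefore accounts for at most $2^{-\lfloor n/2\rfloor}n!$ elements of $\LE(n)$.
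\end{proof}

\section{Conclusion}\label{sec:conclusion}

For fixed $0<c\leq1$, Kravitz and Sah \cite{KS} also asked about the largest $R=R_c(n)$ such that $|\LE(n)\cap[1,R]|\geq cR$. Since $M(n)-1\leq R_c(n)\leq|\LE(n)|/c$, our results show that $M(n)$, $R_c(n)$ and $|\LE(n)|$ are all of the form $n!\exp(-\Theta(n))$. The remaining questions concern the constants in the exponent.

\begin{question}
What is the value of $\rho$? In particular, is it strictly larger than $2/\pi$?
\end{question}

\begin{question}
Does $(|\LE(n)|/n!)^{1/n}$ converge? Its limit points lie between $\rho$ and $2^{-1/2}$.
\end{question}

Our proof establishes the existence of the required posets by counting, and it does not find them efficiently.

\begin{problem}
\textup{Give an algorithm that, in time polynomial in $\log m$, constructs a poset with exactly $m$ linear extensions and $O(\log m/\log\log m)$ elements.}
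\end{problem}

\end{document}
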